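\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mC}{\mathscr{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\begin{center}
{\bf\LARGE Non reflection and perfect reflection at infinitely\\[6pt] many frequencies in a single waveguide}\\[14pt]
(Claude. Autonomous unpublished manuscript)
\end{center}
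\vspace{0.4cm}

\noindent\textbf{Abstract.}
We construct a two-dimensional acoustic waveguide, equal to a straight strip outside a bounded region and bounded by finitely many $\mC^\infty$ arcs, which transmits the plane wave exactly as the straight strip does along a sequence of frequencies tending to infinity. Along a second sequence, the same waveguide reflects the plane wave totally. More generally, at each frequency of a sufficiently sparse sequence, one arbitrary incident wave can be sent to an arbitrary outgoing wave of the same energy, although the number of propagating modes is unbounded. The waveguide needs no symmetry. The proof relies on double Fano resonances generated by whispering gallery waves. We control their coupling with all the propagating modes, at a cost polynomial in the frequency, by displacing and corrugating the walls.

\section{Introduction}

We study the propagation of time-harmonic waves in a planar waveguide with sound hard walls which coincides with the strip $\R\times(0;1)$ outside a bounded region. At the wavenumber $k$, about $k/\pi$ modes propagate in each lead, and an incident plane wave is in general scattered into all of them. We are interested in the exceptional wavenumbers where nothing is reflected, or nothing is transmitted. The strongest form of non reflection is invisibility: the total field differs from the incident wave by a term which decays exponentially in both leads.\\
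\newline
Chesnel and Nazarov \cite{CN18} obtained non reflection and perfect reflection from the Fano resonance which appears when a trapped mode is perturbed (see \cite{ShTu} for gratings). Their argument requires a symmetric geometry and the monomode regime $k<\pi$. They leave open higher frequencies, non symmetric geometries and multiple eigenvalues. For perfect reflection in monomode regime, the symmetry assumption was removed in \cite{CN20}. Other constructions rely on small deformations of the straight strip \cite{BN,BLMN}, on thin chimneys \cite{BCN}, on long branches \cite{CNP} or on thin resonators \cite{CHN}; a recent account is \cite{Ch}. In these works one or finitely many wavenumbers are treated, so that finitely many equations have to be solved.\\
\newline
Here we ask whether \emph{one fixed waveguide} can be invisible at \emph{infinitely many} frequencies tending to infinity. We leave aside screens of zero thickness parallel to the axis, which do not interact with the plane wave at all. There are reasons to expect a negative answer. Invisibility at the wavenumber $k$ amounts to about $4k/\pi$ real equations, and at high frequency a fixed obstacle should deflect the wave according to geometrical optics. For penetrable obstacles in free space, finiteness of the set of non-scattering wavenumbers has indeed been proved in several situations \cite{VX,Xiao}.\\
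\newline
We show that the answer is positive, in simply connected waveguides with piecewise $\mC^\infty$ Lipschitz boundary. In fact, along a sparse sequence of frequencies, conservation of energy is the only restriction on the response to a given incident wave. Invisibility, perfect reflection and complete mode conversion can all occur infinitely often in the same geometry, and such geometries are dense in the family that we consider. We are not aware of an earlier construction of this kind. As a by-product, we also obtain infinitely many multiple embedded eigenvalues. The classical examples of embedded eigenvalues come from a symmetry \cite{ELV} or, when there are infinitely many of them, from separation of variables \cite{CZ,Pa}; see \cite{CD} for finiteness results.\\
\newline
The frequencies are added one at a time. At each step the conditions already obtained are preserved, in the spirit of Nazarov's enforced stability of embedded eigenvalues \cite{Na}. The difficulty is to solve a number of new equations proportional to $k$ with a deformation which tends to zero in $\mC^\infty$ as $k\to\infty$. We use cavities shaped like the mushroom billiards of \cite{Bu} (see \cite{Go} for their quasimodes). They support whispering gallery waves \cite{BB,La}, whose leakage is smaller than any power of $k$. We prove that this leakage can be controlled at polynomial cost, using the usual duality between control and observation \cite{Li}. Non reflection requires two resonances at the same frequency, and our control of both uses two independent functions on the wall. The first one is the displacement of the wall. The second one is an effective surface mass, which we produce as the quadratic effect of a small and fast corrugation. This last idea is borrowed from Nash's corrugations \cite{Nash} and from effective conditions on rough walls \cite{APV}.\\
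\newline
Section \ref{SecToy} explains on a toy problem why two resonances are needed. In Section \ref{SecSetting} we describe the geometry and state the results. The problem is reduced to the cavities in Section \ref{SecReduction}, and the whispering gallery waves are built in Section \ref{SecWG}. In Section \ref{SecLinear} we solve the linearized control problem, and in Section \ref{SecCorr} we study the corrugations. The induction is carried out in Section \ref{SecProof}, and we end with some open questions. The main results are Theorem \ref{MainThm} and Corollary \ref{MainCor}.

\section{A finite dimensional toy problem}\label{SecToy}

This section only serves as a guide. When $n$ channels are coupled with two lossless oscillators, the scattering matrix has the form
\[
\mathfrak{s}=(\Id+iM)(\Id-iM)^{-1},\qquad M=M_0+Q\,D^{-1}Q^{\top}.
\]
The real symmetric matrix $M_0$ describes the background, $Q\in\R^{n\times2}$ contains the couplings, and the real symmetric $2\times2$ matrix $D$ is the detuning. Let $a,b\in\Cplx^n$ and set $x=(a+b)/2$, $y=(b-a)/(2i)$. The relation $\mathfrak{s}a=b$ is equivalent to $Mx=y$, that is to
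\[
(M-M_0)Z=R\qquad\mbox{ with }\quad Z=(\re x,\ \im x),\quad R=(\re(y-M_0x),\ \im(y-M_0x)).
\]
In general $R$ has rank two, so one oscillator is not enough. The matrix $Z^\top R$ is symmetric exactly when $|a|=|b|$. If it is also invertible, then $Q=\eps R$, $D=\eps^2Z^\top R$ is a solution for every $\eps\ne0$. We recognize the parabolic paths of \cite{CN18}. Thus an arbitrarily weak double Fano resonance can send $a$ to $b$, provided that all its couplings can be prescribed exactly.

\section{Setting}\label{SecSetting}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.6]
\fill[gray!30] (-8,0) rectangle (-3,1);
\fill[gray!30] (3,0) rectangle (8,1);
\fill[gray!30] (-4,2) rectangle (-3,3);
\fill[gray!30] (3,2) rectangle (4,3);
\fill[gray!30] (-4,4) rectangle (4,5);
\fill[gray!30] (-3,-0.5) arc (-90:90:2)--cycle;
\fill[gray!30] (-4,5.5) arc (90:270:2)--cycle;
\fill[gray!30] (4,1.5) arc (-90:90:2)--cycle;
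\fill[gray!30] (3,3.5) arc (90:270:2)--cycle;
\draw (-8,0)--(-3,0)--(-3,-0.5) arc (-90:90:2)--(-3,3)--(-4,3)--(-4,4)--(4,4)--(4,3)--(3,3)--(3,3.5) arc (90:270:2)--(3,0)--(8,0);
\draw (-8,1)--(-3,1)--(-3,2)--(-4,2)--(-4,1.5) arc (270:90:2)--(-4,5)--(4,5)--(4,5.5) arc (90:-90:2)--(4,2)--(3,2)--(3,1)--(8,1);
\node at (-2.1,1.5){\small $C_1$};\node at (-4.9,3.5){\small $C_2$};
\node at (4.9,3.5){\small $C_3$};\node at (2.1,1.5){\small $C_4$};
\node at (-6.5,0.5){\small $S_0$};\node at (0,4.5){\small $S_2$};\node at (6.5,0.5){\small $S_4$};
\end{tikzpicture}
\caption{The waveguide $\Om_h$ for $h\equiv2$. Only the four curved walls will be modified.\label{FigGeom}}
\end{figure}

Let $\mathscr{H}$ be the set of quadruples $h=(h_1,\dots,h_4)$ of even, $2\pi$-periodic, smooth functions such that $1.8<h_j<2.2$ and such that the polar curves $r=h_j(\theta)$ have positive curvature. We endow $\mathscr{H}$ with the $\mC^\infty$ topology. Set $O_1=(-3,3/2)$, $O_2=(-4,7/2)$, $O_3=(4,7/2)$, $O_4=(3,3/2)$ and define the \emph{ovals}
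\[
D_j=\{O_j+r((-1)^{j+1}\sin\theta,\cos\theta)\,|\,0\le r<h_j(\theta)\}.
\]
Each of them is symmetric with respect to the vertical line through $O_j$. The \emph{cavity} $C_j$ is the open half of $D_j$ where $0<\theta<\pi$, and $\Gamma_j$ is the curved part of $\partial C_j$. The cavities are connected by the straight parts
\[
\begin{gathered}
S_0=(-\infty;-3)\times(0;1),\qquad S_1=(-4;-3)\times(2;3),\qquad S_2=(-4;4)\times(4;5),\\
S_3=(3;4)\times(2;3),\qquad S_4=(3;+\infty)\times(0;1).
\end{gathered}
\]
The flat side of $C_j$ meets $S_{j-1}$ and $S_j$ along two \emph{apertures}, given by $1/2<r<3/2$. The waveguide $\Om_h$ is the union of the cavities, the straight parts and the eight apertures (see Figure \ref{FigGeom}). It is simply connected and it coincides with $\R\times(0;1)$ for $|x|>7$. Its boundary is smooth except for finitely many right-angled corners. We consider the problem
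\begin{equation}\label{Pb}
\begin{array}{|rcll}
\Delta u+k^2u&=&0&\mbox{ in }\Om_h\\[3pt]
\partial_\nu u&=&0&\mbox{ on }\partial\Om_h.
\end{array}
\end{equation}
Let $k>0$, $k\notin\pi\Z$, and let $N$ be the number of integers $n\ge0$ with $n\pi<k$. Set $\varphi_0=1$, $\varphi_n(y)=\sqrt2\cos(n\pi y)$ for $n\ge1$, and $\alpha_n=|k^2-n^2\pi^2|^{1/2}$. The propagating modes are $w_n^\pm=\alpha_n^{-1/2}e^{\pm i\alpha_nx}\varphi_n(y)$, $n<N$. We look for solutions such that
\begin{equation}\label{FarField}
u=\sum_{n<N}(a_n^-w_n^++b_n^-w_n^-)+\tilde u\ \mbox{ in }S_0,\qquad u=\sum_{n<N}(a_n^+w_n^-+b_n^+w_n^+)+\tilde u\ \mbox{ in }S_4,
\end{equation}
where $\tilde u$ decays exponentially. It is classical that such a solution exists for every incoming vector $a=(a_n^\pm)\in\Cplx^{2N}$. The outgoing vector is uniquely determined, even when trapped modes exist: $b=\mathfrak{s}_h(k)a$, where the scattering matrix $\mathfrak{s}_h(k)$ is unitary.\\
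\newline
We call \emph{target} at $k$ a pair $(a,b)\in\Cplx^{2N}\times\Cplx^{2N}$ with $|a|=|b|$. If $a\ne0$, we say that $\Om_h$ \emph{realizes} the target when $\mathfrak{s}_h(k)a=b$. We say that $\Om_h$ realizes the target $(0,0)$ when (\ref{Pb}) has two linearly independent solutions in $\mH^1(\Om_h)$.

\begin{theorem}\label{MainThm}
For each $n\ge1$, let $\mathscr{K}_n\subset(0;+\infty)$ be an unbounded set with $\mathrm{dist}(\mathscr{K}_n,\pi\Z)>0$, and let a target $\mathfrak{t}_n(k)$ be given at every $k\in\mathscr{K}_n$. Then for every $h$ in a dense subset of $\mathscr{H}$, there is an increasing sequence $k_n\to+\infty$, with $k_n\in\mathscr{K}_n$, such that $\Om_h$ realizes $\mathfrak{t}_n(k_n)$ at $k_n$ for all $n\ge1$.
\end{theorem}

\noindent Letting three kinds of targets alternate, we obtain the following statement.

\begin{corollary}\label{MainCor}
For every $h$ in a dense subset of $\mathscr{H}$, each of the following properties holds for an unbounded set of wavenumbers.\\[3pt]
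$\star$ \emph{Invisibility.} Problem (\ref{Pb}) has a solution such that $u-e^{ikx}$ decays exponentially in both leads.\\[3pt]
$\star$ \emph{Perfect reflection.} Problem (\ref{Pb}) has a solution which, up to exponentially decaying terms, is equal to $e^{ikx}+e^{-ikx}$ in the left lead and to zero in the right lead.\\[3pt]
$\star$ \emph{Trapping.} The number $k^2$ is a multiple eigenvalue of the Neumann Laplacian in $\Om_h$.
\end{corollary}

\noindent From now on, $k$ is large and stays at a fixed positive distance from $\pi\Z$, and $h$ varies in a compact subset of $\mathscr{H}$. The constants $c$, $C$, $C_l$ do not depend on $k$, on $h$ in this subset, or on the target. We write $A\lesssim A'$ if $A\le Ck^{C_0}A'$ with an \emph{absolute} exponent $C_0$. Finitely many such inequalities occur, so that one exponent serves for all of them. The constant $C$ may depend on the exponents $B$, $T$ introduced below, but $C_0$ does not.

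\section{Reduction to the cavities}\label{SecReduction}

Let $\mathcal{C}$ be the union of the cavities and $\Gamma$ that of the $\Gamma_j$. Set $V=\mH^1(\mathcal{C};\Cplx)$ and denote by $V^*$ the space of continuous complex linear forms on $V$. We regard both as real Hilbert spaces, in duality through $\re F(\phi)$. A function on $C_j$ is identified with its even extension to $D_j$, the four ovals being treated as disjoint sets.

\subsection{Perturbation of the geometry}

Let $\mathscr{X}_h$ be the space of $\mC^1$ vector fields on the closed ovals which are invariant under their reflections and which vanish for $r\le1.7$. For $X\in\mathscr{X}_h$ small, the map $\mathcal{T}=\Id+X$ sends the cavities onto cavities whose profile is $\mC^1$ close to $h$. If $X$ is smooth and small in $\mC^\ell$, $\ell\ge2$, the new profile is in $\mathscr{H}$ and is $\mC^\ell$ close to $h$. In particular, the profile $h+g$ is produced by
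\[
X_g=\chi_0(r)\,g(\theta)\,e_r,
\]
where $e_r$ is the radial unit vector and $\chi_0$ is a smooth cut-off function, equal to $0$ for $r\le1.7$ and to $1$ for $r\ge1.8$. Pulling back the Helmholtz form of $\mathcal{T}(\mathcal{C})$, we obtain the bilinear form
\begin{equation}\label{Defq}
q_X(u,\phi)=\int_{\mathcal{C}}\big((D\mathcal{T}^\top D\mathcal{T})^{-1}\nabla u\cdot\nabla\phi-k^2u\phi\big)\det D\mathcal{T}.
\end{equation}
It is a smooth function of $X$ on a fixed ball of $\mathscr{X}_h$, with derivatives of size $O(k^2)$. We write $q=q_0$, and we denote by $q'[X]$, $q''[X,X]$ the derivatives at $0$. If $u,\phi\in V$ are of class $\mH^2$ for $r>1.7$, we have Hadamard's formula
\begin{equation}\label{Hadamard}
q'[X](u,\phi)=\int_\Gamma (X\cdot\nu)(\nabla u\cdot\nabla\phi-k^2u\phi)\,ds-q(X\cdot\nabla u,\phi)-q(u,X\cdot\nabla\phi).
\end{equation}
To see this, integrate $\mathrm{div}((\nabla u\cdot\nabla\phi-k^2u\phi)X)$ and use that $X$ is tangent to the flat sides. Note that $(X_g\cdot\nu)\,ds=g\,h\,d\theta$.

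\subsection{Elimination of the straight parts}

For an aperture $\Sigma=\{x_\Sigma\}\times(y_\Sigma;y_\Sigma+1)$, let $v_{\Sigma,n}$ be the coefficient of $v|_\Sigma$ on $\varphi_n(y-y_\Sigma)$. Set
\[
V_0=\{v\in V\,|\,v_{\Sigma,n}=0\mbox{ for all }\Sigma\mbox{ and }n<N\},\qquad
\fa_X(v,\phi)=q_X(v,\phi)+\sum_\Sigma\sum_{n\ge N}\alpha_nv_{\Sigma,n}\phi_{\Sigma,n},
\]
and $\fa=\fa_0$. Fix a bounded real operator $E$ which extends $\mH^{1/2}$ data on the apertures into functions of $V$ supported in the \emph{core} $\omega=\mathcal{C}\cap\{r<1.6\}$.\\
\newline
Let $(a,b)$ be a target and let $\sigma\in(0;1)$. Multiplying $(a,b)$ by a positive constant, we may assume that $|a|\le\sigma$. In each $S_i$, let $\xi$ be the axial coordinate, oriented along the guide from the left lead to the right lead. The \emph{flux} of a solution $u$ is $\im\int\overline{u}\,\partial_\xi u\,dy$. With $v\in V_0$ we associate a solution $v^e+v^p$ of the Helmholtz equation in the straight parts, satisfying the Neumann condition on their horizontal walls.\\
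\newline
$\star$ The function $v^e$ is the combination of the modes $n\ge N$ which has the same traces as $v$ on the apertures and which decays in the leads. If $S_i=\{0<\xi<\ell_i\}$, $1\le i\le3$, goes from $\Sigma$ to $\Sigma'$, its $n$-th coefficient and its flux are
\[
\frac{v_{\Sigma,n}\sinh(\alpha_n(\ell_i-\xi))+v_{\Sigma',n}\sinh(\alpha_n\xi)}{\sinh(\alpha_n\ell_i)},\qquad
\mathcal{J}_i(v)=\sum_{n\ge N}\frac{\alpha_n\im(\overline{v_{\Sigma,n}}\,v_{\Sigma',n})}{\sinh(\alpha_n\ell_i)}.
\]
$\star$ In the leads, $v^p$ is given by the sums in (\ref{FarField}). Since $|a|=|b|$, it has the same flux $\mathcal{J}$ in both of them, and $|\mathcal{J}|\le\sigma^2$. In $S_i$, $1\le i\le 3$, we set
\[
v^p=\sigma\cos(k\xi)+\mathrm{i}\,(k\sigma)^{-1}(\mathcal{J}-\mathcal{J}_i(v))\sin(k\xi),\qquad \mathrm{i}=\sqrt{-1}.
\]
With this choice, the flux of $v^e+v^p$ is equal to $\mathcal{J}$ in all five straight parts. Now define
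\[
u(v)=v+Ev^p,\qquad G(v,X)(\phi)=q_X(u(v),\phi)-\sum_\Sigma\langle\partial_\nu(v^e+v^p),\phi\rangle_\Sigma,
\]
where $\nu$ points out of the cavities. The map $G$ is smooth, with values in $V^*$. If $G(v,X)=0$, then $u(v)\circ\mathcal{T}^{-1}$ and $v^e+v^p$ have the same Cauchy data on the apertures. Together they form a solution of (\ref{Pb})--(\ref{FarField}) in the perturbed waveguide.\\
\newline
We shall use two properties of $G$. First, $q_X$ is real and symmetric, and the fluxes through the two apertures of a cavity are equal. Therefore
\begin{equation}\label{Flux}
\im\, G(v,X)\big(\overline{u(v)}\,1_{C_j}\big)=0\qquad\mbox{ for all }(v,X)\mbox{ and }j=1,\dots,4.
\end{equation}
Second, we have $\alpha_n\ge c\sqrt{k}$ for $n\ge N$. Hence the above formulas give
\begin{equation}\label{Split}
G(v,X)=\fa_X(v,\cdot)+G_0+G_1(v),\qquad\|G_0\|_{V^*}\lesssim\sigma,
\end{equation}
where $G_1$ is the sum of a linear map and of a real quadratic map, both of norm $\lesssim\sigma^{-1}e^{-c\sqrt k}$. The form $\fa_X$ does not couple different cavities. \emph{In Sections \ref{SecWG}--\ref{SecCorr} we work with one cavity and we drop the index $j$.}

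\section{Whispering gallery waves}\label{SecWG}

Let $s$ be the counter-clockwise arc length on $\partial D$, measured from a point of the axis of symmetry, and let $\kappa(s)$ be the curvature. A prime on a boundary trace denotes $\partial_s$. Set
\[
L=|\partial D|,\qquad I=\int_{\partial D}\kappa^{2/3}\,ds.
\]
Let $t$ be the distance to $\partial D$. We fix a smooth cut-off function $\chi(t)$, equal to one near $0$, on the support of which $r>1.7$ and $J:=1-\kappa t\ge1/2$. The next lemma is a variant of the classical construction of \cite{BB,La}. We include a small surface mass $m$, which will be produced later by corrugations.

\begin{lemma}\label{LemWG}
Let $h$ range in a compact family depending smoothly on finitely many parameters. Let $T\ge2$ be an integer and $m=k^{-T}$. There are absolute constants $c_1\ne c_2$ and real functions
\begin{equation}\label{Theta}
\Theta_i(h,k)=kL-c_ik^{1/3}I+O(1),\qquad i=1,2,
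\end{equation}
where $O(1)$ is bounded together with its derivatives in the parameters, with the following property. If $k$ is large and $\Theta_1,\Theta_2\in2\pi\Z$, there is a smooth even function $U=u_1+iu_2$ on $\overline D$, with $u_1$, $u_2$ real and supported in $r>1.7$, such that
\begin{gather}
\partial_\nu U=k^2mU\mbox{ on }\partial D,\qquad|\Delta U+k^2U|\le m^2\mbox{ in }D,\qquad\|U\|_{\mC^l}\le C_lk^l,\label{WG1}\\[3pt]
\|U\|_{\mL^2(\mathcal{C})}\ge k^{-1},\qquad\min_{\partial D}(|U|+|U'|)\ge k^{-1},\qquad|\{s\,|\,|W(s)|\le\rho\}|\le k^2\rho^{1/3}\label{WG2}
\end{gather}
for all $\rho\in(0;1)$, where $W=u_1'u_2-u_2'u_1$. The Gram matrix of $u_1$, $u_2$ in $\mL^2(\partial D)$ is bounded from below by a positive constant. Finally, along a subfamily with bounded derivatives on which $\Theta_1$, $\Theta_2$ are constant, the last bound of (\ref{WG1}) also holds for derivatives in the parameters.
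\end{lemma}

\begin{proof}
Set $\eps=k^{-1/3}$ and $\tau=\eps^{-2}t$. We look for a function $\psi(s)w(s,\tau)$ with
\[
\psi(s)=\exp\Big(i\int_0^sp\Big),\qquad p=k+k^{1/3}P,\qquad P=\sum_{l=0}^{n}\eps^lP_l(s),\qquad w=\sum_{l=0}^n\eps^lw_l(s,\tau).
\]
Since $\Delta=J^{-1}\partial_tJ\partial_t+J^{-1}\partial_sJ^{-1}\partial_s$, we find
\[
\begin{aligned}
\eps^4\psi^{-1}(\Delta+k^2)(\psi w)&=\partial_\tau^2w-\eps^2\kappa J^{-1}\partial_\tau w+\eps^4\big(J^{-1}(\partial_s+ip)\big)^2w+\eps^{-2}w\\
&=(\partial_\tau^2-2\kappa\tau-2P)w+\eps\,\mathcal{R}w.
\end{aligned}
\]
The Taylor coefficients of $\mathcal{R}$ in $\eps$ are differential operators depending polynomially on $\tau$, $P$, $P'$. We impose $w(s,0)=1$ and $-\partial_\tau w(s,0)=\eps^{3T-4}$, which gives the boundary condition in (\ref{WG1}). Let $-z$ be one of the first two zeros of the derivative of the Airy function. At order zero we take
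\[
w_0=\mathrm{Ai}((2\kappa)^{1/3}\tau-z)/\mathrm{Ai}(-z),\qquad P_0=-2^{-1/3}z\,\kappa^{2/3}.
\]
At order $l\ge1$ we must solve
\[
(\partial_\tau^2-2\kappa\tau-2P_0)w_l=2P_lw_0+f_l,\qquad-\partial_\tau w_l(s,0)=\delta_{l,3T-4},\qquad w_l(s,0)=0,
\]
where $f_l$ is determined by the previous terms. For fixed $s$, the Neumann realization of the operator on the left is a rescaling of a fixed Airy operator. It has compact resolvent and its kernel is spanned by $w_0$. The Fredholm alternative determines $P_l(s)$, and the last condition then determines $w_l$. These functions are smooth and periodic in $s$, smooth in the parameters, and $w_l$ is in the Schwartz class in $\tau$. It follows that $(\Delta+k^2)(\chi\psi w)=O(\eps^{n-3}\sup|\psi|)$. We take $n=6T+4$.

Since $\kappa$ is even, uniqueness in the recursion yields $P_l(-s)=\overline{P_l(s)}$ and $w_l(-s,\tau)=\overline{w_l(s,\tau)}$. Thus $\Theta=\int_0^Lp\,ds$ is real, and it has the form (\ref{Theta}). Since $P_0$ is real, $\im p$ is bounded and $c\le|\psi|\le C$. If $\Theta\in2\pi\Z$, then $\psi$ is periodic and $\re(\chi\psi w)$ is a smooth even function on $\overline D$. The two choices of $z$ give $p_i$, $\psi_i$, $\Theta_i$, $u_i$, $i=1,2$. Now (\ref{WG1}) and the assertion on parameters follow from the formulas.

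On $\partial D$ we have $u_i=\re\psi_i$, so that $u_i^2+k^{-2}u_i'^2=|\psi_i|^2(1+o(1))$. One integration by parts shows that the integrals of $\psi_1^2$, $\psi_2^2$, $\psi_1\psi_2$ and $\psi_1\overline{\psi_2}$ tend to zero. This proves the bound on the Gram matrix and, since $|\nabla U|\le Ck$, the first two bounds of (\ref{WG2}). Next we have
\[
W=\re Z+\tfrac12\re\big(i(p_1+\overline{p_2})\psi_1\overline{\psi_2}\big),\qquad Z=\tfrac i2(p_1-p_2)\psi_1\psi_2,\qquad ck^{1/3}\le|Z|\le Ck^{1/3}.
\]
The $l$-th derivative of the second term is $O(k^{1+l/3})$. Hence $\partial_s^lW=\re((2ik)^lZ)+O(k^{l-1/3})$ for $l=2,3,4$. So $\partial D$ can be divided into $O(k)$ intervals, on each of which either $|W''|\ge1$ or $|W'''|\ge1$. Recall that if $|f^{(l)}|\ge1$ on an interval, then the subset where $|f|\le\rho$ has measure at most $C_l\rho^{1/l}$ (see \cite{CCW}). This gives the last bound of (\ref{WG2}).
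\end{proof}

\section{The linearized problem}\label{SecLinear}

We now perturb the field by $v$, the profile by $g$ and the surface mass by $\mu$. We also add an artificial absorption $\vartheta\in\R$, which will be removed thanks to (\ref{Flux}). Let $\mathcal{E}$ be the space of real even $2\pi$-periodic functions of $\theta$ of class $\mH^3$. Define the real linear operator $\mathcal{L}:V_0\times\mathcal{E}\times\mathcal{E}\times\R\to V^*$ by
\[
\mathcal{L}(v,g,\mu,\vartheta)(\phi)=\fa(v,\phi)+q'[X_g](U,\phi)-k^2\int_\Gamma\mu\,U\phi\,ds-i\vartheta\int_{\mathcal{C}}U\phi.
\]

\begin{proposition}\label{PropLinear}
For every compact set of profiles, there is an integer $B\ge1$ with the following property. Let $k\ge B$. Let $U$ be a smooth even function, supported in $r>1.7$, which satisfies (\ref{WG2}) and
\[
\|U\|_{\mC^3}\le k^4,\qquad\|\fa(U,\cdot)\|_{V^*}\le k^{-B}.
\]
Then $\mathcal{L}$ has a right inverse of norm at most $k^B$, whose components $g$, $\mu$ are cosine polynomials of degree at most $k^B$.
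\end{proposition}

\noindent No assumption is made on the other resonances of the cavity, which may be arbitrarily close to $k$. The proof is by contradiction, so we consider a sequence $k\to+\infty$ on which all objects depend. A quantity is \emph{tempered} if it is $O(k^R)$ for some $R$, and \emph{negligible} if it is $O(k^{-R})$ for all $R$. By interpolation, a function which is negligible in one Sobolev norm and tempered in a stronger one is negligible in all strictly intermediate norms.

\subsection{Observation from the curved wall}

\begin{lemma}\label{LemObs}
Assume that $\zeta$ is tempered in $V$, that $\fa(\cdot,\zeta)$ is negligible as a form on $V_0$, and that $\zeta|_\Gamma$ is negligible in $\mH^{1/2}(\Gamma)$. Then $\zeta$ is negligible in $V$.
\end{lemma}

\begin{proof}
We may assume that $\zeta$ is real and, subtracting a negligible function, that $\zeta=0$ on $\Gamma$. Choose coordinates such that the cavity lies in $0<x<3$, with apertures $\{x=0,\ 1/2<\pm y<3/2\}$. Extend $\zeta$ by zero to the half-plane $x>0$, and let $\hat\zeta(x,\eta)$ be its unitary Fourier transform in $y$.\\
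\newline
$\star$ We first bound $\fa(\zeta,\zeta)$ from below. Let $|\eta|\le k$ and $F\in\mL^2(0;3)$. Let $f$ solve $f''+(k^2-\eta^2)f=-F$ with $f(0)=f'(0)=0$. The function $v=f(x)e^{-i\eta y}$ vanishes on the apertures and $\|v\|_V\le Ck\|F\|_{\mL^2}$. Green's formula gives $\fa(v,\zeta)=\int F(x)e^{-i\eta y}\zeta$. So $\hat\zeta(\cdot,\eta)$ is negligible in $\mL^2(0;3)$, uniformly for $|\eta|\le k$. Consequently
\begin{equation}\label{Positive}
\fa(\zeta,\zeta)\ge q(\zeta,\zeta)=\|\partial_x\zeta\|^2_{\mL^2}+\iint(\eta^2-k^2)|\hat\zeta|^2\,dxd\eta\ge\|\partial_x\zeta\|_{\mL^2}^2-\mbox{negligible}.
\end{equation}
$\star$ Let $\Sigma$ be an aperture, $n<N$, and let $e_{\Sigma,n}$ be the image by $E$ of the function equal to $\varphi_n(y-y_\Sigma)$ on $\Sigma$ and to zero on the other aperture. We claim that $\fa(e_{\Sigma,n},\zeta)=q(e_{\Sigma,n},\zeta)$ is negligible, uniformly in $n$. By Green's formula,
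\begin{equation}\label{Plane}
q\big(\cos(\sqrt{k^2-\eta^2}\,x)\,e^{i\eta y},\zeta\big)=0\qquad\mbox{ for }|\eta|\le k.
\end{equation}
The map $y\mapsto e^{-iy}$ sends the closed apertures onto two disjoint arcs of the unit circle. Take disjoint compact neighbourhoods of these arcs whose union has connected complement. By the Bernstein--Walsh theorem \cite[Thm. 6.3.1]{Ra}, a function holomorphic near such a compact set is approximated on it by polynomials $\pi_\ell$ of degree at most $\ell$, with error $O(e^{-c\ell})$. We apply this to the function equal to $1$ near the arc of $\Sigma$ and to $0$ near the other arc. By Cauchy's estimates, the derivative of the error is also $O(e^{-c\ell})$ on the arcs, and the sum of the moduli of the coefficients of $\pi_\ell$ is $O(e^{C\ell})$.

Fix $R>0$ and take $\ell=\lceil R\ln k\rceil$. For $k$ large, all the frequencies of $\pi_\ell(e^{-iy})e^{in\pi(y-y_\Sigma)}$ lie in $[-k;k]$. Taking the real part, we obtain a tempered combination $v$ of the waves in (\ref{Plane}) such that $e_{\Sigma,n}-v$ is $O(k^{1-cR})$ in $\mH^{1/2}$ on the apertures. Thus $e_{\Sigma,n}-v$ is the sum of a function of norm $O(k^{1-cR})$ in $V$ and of a tempered function vanishing on the apertures. We deduce that $|q(e_{\Sigma,n},\zeta)|\le Ck^{3-cR}\|\zeta\|_V+\mbox{negligible}$. Since $R$ is arbitrary, the claim follows.\\
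\newline
$\star$ The function $\zeta-\sum_\Sigma\sum_{n<N}\zeta_{\Sigma,n}e_{\Sigma,n}$ is tempered and belongs to $V_0$. Hence $\fa(\zeta,\zeta)$ is negligible. By (\ref{Positive}), so is $\|\zeta\|_{\mL^2}\le3\|\partial_x\zeta\|_{\mL^2}$. We conclude with $\|\nabla\zeta\|_{\mL^2}^2\le\fa(\zeta,\zeta)+k^2\|\zeta\|_{\mL^2}^2$.
\end{proof}

\subsection{Two observations on the wall}

The next lemma is the reason for having two control functions.

\begin{lemma}\label{LemWall}
Assume that $U$ satisfies (\ref{WG2}) and is tempered in $\mC^3$, and that $\zeta$ is tempered in $\mH^{5/2}(\partial D)$. If $e_0=\re(U\zeta)$ and $e_1=\re(U'\zeta')$ are negligible in $\mH^{-3}(\partial D)$, there is a tempered real constant $\gamma_0$ such that $\zeta-i\gamma_0\overline U$ is negligible in $\mH^{1/2}(\partial D)$.
\end{lemma}

\begin{proof}
By interpolation, $e_0$, $e_0'$ and $e_1$ are negligible in $\mL^2$. We can divide by $W$ in the following sense: if $f$ is tempered in $\mL^2$ and $Wf$ is negligible in $\mL^1$, then $f$ is negligible in $\mL^1$. Indeed (\ref{WG2}) gives $\|f\|_{\mL^1}\le\rho^{-1}\|Wf\|_{\mL^1}+k\rho^{1/6}\|f\|_{\mL^2}$, and $\rho$ may be any negative power of $k$. Write $\zeta=\zeta_1-i\zeta_2$ with $\zeta_1$, $\zeta_2$ real, and set
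\[
M=\begin{pmatrix}u_1&u_2\\u_1'&u_2'\end{pmatrix},\qquad Z=\begin{pmatrix}\zeta_1&\zeta_2\\\zeta_1'&\zeta_2'\end{pmatrix},\qquad Z_0=\begin{pmatrix}u_2&-u_1\\u_2'&-u_1'\end{pmatrix}.
\]
The symmetric part of $MZ^\top$ has entries $e_0$, $e_0'/2$, $e_1$. The matrix $MZ_0^\top$ is skew-symmetric with off-diagonal entries $\mp W$, and $\det M=-W$. Let $\gamma(s)Z_0$ be the orthogonal projection of $Z$ on $\R Z_0$. Multiplying by $M^{-1}$ where $W\ne0$, we obtain the pointwise bound
\[
|W|\,|Z-\gamma Z_0|\le C|M|\,(|e_0|+|e_0'|+|e_1|).
\]
By (\ref{WG2}), $|Z_0|^{-1}$ is tempered, so $\gamma$ and $Z-\gamma Z_0$ are tempered in $\mH^{3/2}$. Dividing by $W$ and interpolating, we find that $Z-\gamma Z_0$ is negligible in $\mH^1$. The second row of this matrix minus the derivative of the first row is $\gamma'(u_2,-u_1)$. Since $|W|\le|U||U'|$, it follows that $W\gamma'$ is negligible in $\mL^2$, hence that $\gamma'$ is negligible in $\mL^1$. With $\gamma_0=\gamma(0)$, the first row shows that $\zeta-i\gamma_0\overline U$ is negligible in $\mL^2$, and therefore in $\mH^{1/2}$.
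\end{proof}

\subsection{Proof of Proposition \ref{PropLinear}}

We first show that $\|\mathcal{L}^*\zeta\|\ge k^{-B}\|\zeta\|_V$ if $B$ is large enough. Otherwise, letting $B\to\infty$, we find a sequence $k\to+\infty$ along which $\|\zeta\|_V=1$, while $\mathcal{L}^*\zeta$ and $\fa(U,\cdot)$ are negligible. In particular $\fa(\cdot,\zeta)$ is negligible on $V_0$.

Define $w\in V_0$ by $\int_{\mathcal{C}}\nabla w\cdot\nabla v+wv=\fa(v,\zeta)$ for all $v\in V_0$. Then $w$ is negligible in $V$. For $r>3/2$, the function $\tilde\zeta=\zeta-w$ solves $(1-\Delta)\tilde\zeta=(1+k^2)\zeta$ with Neumann boundary condition. By even reflection and elliptic regularity, $\tilde\zeta$ is tempered in $\mH^3(D\cap\{r>1.6\})$. Moreover $\mathcal{L}^*\tilde\zeta$ is still negligible.

We apply (\ref{Hadamard}) to $(U,\tilde\zeta)$. The last two terms are negligible, uniformly for $\|g\|_{\mathcal{E}}\le1$, because $X_g\cdot\nabla U$ is tempered in $V_0$ and $X_g\cdot\nabla\tilde\zeta$ is tempered in $V$. Since $\partial_\nu\tilde\zeta=0$ on $\partial D$, the $g$ and $\mu$ components of $\mathcal{L}^*\tilde\zeta$ show that the even functions
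\[
\re(U'\tilde\zeta'-k^2U\tilde\zeta)\qquad\mbox{ and }\qquad\re(U\tilde\zeta)
\]
are negligible in $\mH^{-3}(\partial D)$. By Lemma \ref{LemWall} and then Lemma \ref{LemObs}, $\tilde\zeta-i\gamma_0\overline U$ is negligible in $V$ for some $\gamma_0\in\R$. The $\vartheta$ component of $\mathcal{L}^*\tilde\zeta$ is $\im\int_{\mathcal{C}}U\tilde\zeta$. Thus $\gamma_0\|U\|^2_{\mL^2}$ is negligible, and so is $\gamma_0$ by (\ref{WG2}). This contradicts $\|\zeta\|_V=1$.

Therefore $\mathcal{L}$ has a right inverse $R$ of norm at most $k^B$. Let $\Pi$ truncate the Fourier series of $g$ and $\mu$ at the degree $\Lambda$. The operator $\mathcal{L}$ has norm $\lesssim1$ when $g$, $\mu$ are measured in $\mH^2$, so $\|\mathcal{L}\Pi R-\Id\|\lesssim k^B\Lambda^{-1}$. This is less than $1/2$ when $\Lambda$ is a sufficiently large fixed power of $k$. Then $\Pi R(\mathcal{L}\Pi R)^{-1}$ is the required right inverse, after increasing $B$.\qed

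\section{Corrugated walls}\label{SecCorr}

We show that a positive surface mass can be imitated by a deformation of the wall. We identify $\R^2$ with $\Cplx$ and use an almost conformal map, which changes the area element at second order but hardly changes the Dirichlet integral.\\
\newline
Let $m=k^{-T}$ and $U$ be as in Lemma \ref{LemWG}. Let $K\in(2\pi/L)\N$ satisfy $K\ge k^{B+1}$ and $mK^3\le1$. For a real cosine polynomial $\mu(\theta)$ of degree at most $k^B$ with $\|\mu\|_{\mathcal{E}}\le1$, seen as a function of $s$, set
\[
X^\mu=A(s)\,\chi(t)\,e^{iK(s+it)}\,\nu(s),\qquad A=A_0(1+\mu),\qquad A_0=(2m/K)^{1/2}.
\]
The normal component of $X^\mu$ is even in $s$ and its tangential component is odd, so $X^\mu\in\mathscr{X}_h$. On $\partial D$ we have $X^\mu\cdot\nu=A\cos(Ks)$. For all $l\ge0$, it follows that
\begin{equation}\label{SizeCorr}
\|X^\mu\|_{\mC^l}\le C_lA_0K^l,\qquad\|X^\mu\cdot\nu\|_{\mH^{-l}(\partial D)}\le C_lA_0k^{-l}.
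\end{equation}

\begin{proposition}\label{PropCorr}
There is $w^\mu\in V_0$, depending affinely on $\mu$, such that $\|w^\mu\|_V\lesssim A_0$ and, for all $\phi\in V$,
\[
\Big|\fa_{X^\mu}(U+w^\mu,\phi)-\fa(U,\phi)+k^2m\int_\Gamma(1+\mu)^2U\phi\,ds\Big|\lesssim mK^{-1/2}\|\phi\|_V.
\]
\end{proposition}

\begin{proof}
Write $X=X^\mu$. The complex derivatives are $\partial=-\frac{i\overline\nu}{2}(J^{-1}\partial_s-i\partial_t)$ and $\bar\partial=\frac{i\nu}{2}(J^{-1}\partial_s+i\partial_t)$. Since $\|A\|_{\mC^1}\le CA_0$ and $J=1+O(t)$, we get
\begin{equation}\label{Beltrami}
\partial X=KA\chi\,e^{iK(s+it)}+O(A_0e^{-Kt/2}),\qquad\bar\partial X=O(A_0e^{-Kt/2}).
\end{equation}
The matrix in (\ref{Defq}) is a smooth function of $(\partial X,\bar\partial X)$ which is equal to $\Id$ when $\bar\partial X=0$. Hence, with a real linear map $\mathsf{S}$,
\[
\begin{aligned}
(D\mathcal{T}^\top D\mathcal{T})^{-1}\det D\mathcal{T}&=\Id+\mathsf{S}(\bar\partial X)+O(KA_0^2e^{-Kt}),\\
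\det D\mathcal{T}=|1+\partial X|^2-|\bar\partial X|^2&=1+2\re\partial X+K^2A^2\chi^2e^{-2Kt}+O(KA_0^2e^{-Kt}).
\end{aligned}
\]
The trace inequality on the curves $t=\mathrm{const}$ gives $\int Ke^{-Kt/2}|u\phi|\le C\|u\|_V\|\phi\|_V$. Since $KA_0\le1$, we deduce that, as forms on $V\times V$,
\begin{equation}\label{FormSize}
\|q'[X]\|+\|q_X-q\|\le Ck^2A_0.
\end{equation}
Next, for $f\in V$ we have $\int|f(s,t)-f(s,0)|\,ds\le Ct^{1/2}\|f\|_V$. Moreover $\int_0^\infty K^2A^2e^{-2Kt}\,dt=m(1+\mu)^2$ and $\|e^{-Kt}\|_{\mL^2}\le CK^{-1/2}$. Taking $f=U\phi$ and using $\|U\|_{\mC^1}\le Ck$, we obtain
\begin{equation}\label{Second}
\Big|(q_X-q-q'[X])(U,\phi)+k^2m\int_\Gamma(1+\mu)^2U\phi\,ds\Big|\lesssim K^{1/2}A_0^2\|\phi\|_V.
\end{equation}
It remains to remove the oscillating term $q'[X](U,\cdot)$. Let $V_1\subset V_0$ be the space of functions which vanish for $t\ge1/(2k)$. By Poincar\'e's inequality in $t$, we have $q(v,\overline v)\ge\frac12\|v\|_V^2$ on $V_1$. Define $w^\mu\in V_1$ by $q(w^\mu,v)=-q'[X](U,v)$ for all $v\in V_1$. Then $\|w^\mu\|_V\lesssim A_0$ by (\ref{FormSize}).

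Decompose $\phi=\phi_0+\phi_1$ with $\phi_0\in V_1$ and $q(\phi_1,\cdot)=0$ on $V_1$. Then $\|\phi_1\|_V\lesssim\|\phi\|_V$ and
\[
q(w^\mu,\phi)+q'[X](U,\phi)=q'[X](U,\phi_1).
\]
The even extension of $\phi_1$ solves the Helmholtz equation for $t<1/(2k)$, with Neumann condition on $\partial D$. By elliptic estimates at the scale $1/k$, its derivatives of order $l$ are bounded by $C_lk^{l+1}\|\phi_1\|_V$ for $t\le1/(4k)$. We write $q'[X](U,\phi_1)$ as half of an integral over $D$. The region $t>1/(4k)$ contributes an exponentially small term, by (\ref{Beltrami}). In the other region we integrate by parts in $s$ against the factors $e^{\pm iKs}$, and each integration gains a factor $k^B/K\le1/k$. Thus $|q'[X](U,\phi_1)|\le C_lk^{-l}\|\phi\|_V$ for every $l$.

Finally $|(q_X-q)(w^\mu,\phi)|\lesssim A_0^2\|\phi\|_V$ by (\ref{FormSize}). Together with (\ref{Second}), this proves the result, because $K^{1/2}A_0^2=2mK^{-1/2}\ge k^{-2T}$.
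\end{proof}

\section{Construction of the waveguide}\label{SecProof}

We come back to the four cavities. Now $L=(L_1,\dots,L_4)$ and $I=(I_1,\dots,I_4)$.

\subsection{Constraints}

The conditions obtained at the previous steps will be recorded in a finite dimensional equation $\Phi(h)=0$. Let $\Phi$ be a map with values in $\R^d$, $d\ge0$, defined on an open set of even $\mC^1$ profiles. For $h\in\mathscr{H}$ in this set, denote by $\Phi_h(X)$ its value at the profile of the cavities deformed by $\Id+X$. We call $\Phi$ a \emph{constraint} if $\Phi_h$ is smooth, with bounded derivatives up to order three, on a ball centred at $0$ in $\mathscr{X}_h$, and if
\begin{equation}\label{Tame}
|d\Phi_h(0)[X]|\le C_l\|X\cdot\nu\|_{\mH^{-l}(\partial D)}\ \mbox{ for all }l,\qquad|d^2\Phi_h(0)[X,X]|\le C\|X\|^2_{\mH^1(D)}.
\end{equation}
Here $D$ is the disjoint union of the ovals. The radius of the ball and the constants are required to be uniform for $h$ in compact subsets of $\mathscr{H}$. We say that $\Phi$ is \emph{regular} at $h$ if $\Phi(h)=0$ and if $d\Phi_h(0)$ maps the smooth fields onto $\R^d$. By (\ref{Tame}) only $X\cdot\nu$ matters, so the fields $X_g$ with $g$ smooth suffice.\\
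\newline
To satisfy the conditions $\Theta_i\in2\pi\Z$ of Lemma \ref{LemWG}, we need to move $L$ and $I$ freely.

\begin{lemma}\label{LemFlex}
If a constraint $\Phi$ is regular at $h$, then every neighbourhood of $h$ in $\mathscr{H}$ contains a zero $h^\flat$ of $\Phi$ at which the differential of $\Xi=(\Phi,L,I)$, acting on smooth variations, is onto.
\end{lemma}

\begin{proof}
Shrink the neighbourhood so that $d\Phi$ is onto in it. Among the zeros of $\Phi$ in this neighbourhood, choose $h^\flat$ where the rank of $d\Xi$ is maximal. Suppose that $d\Xi(h^\flat)$ is not onto. Then a function $f=\alpha\cdot L+\beta\cdot I+\gamma\cdot\Phi$, with $(\alpha,\beta)\ne0$, has a critical point at $h^\flat$.

Let $g$ be a smooth element of $\ker d\Xi(h^\flat)$. Take a finite dimensional space $\mathcal{F}$ of smooth variations which contains $g$ and on which $d\Xi(h^\flat)$ attains its rank. Near $h^\flat$, the zeros of $\Phi$ in $h^\flat+\mathcal{F}$ form a manifold on which $(L,I)$ has constant rank, by maximality. So there is a curve through $h^\flat$, with velocity $g$, along which $\Xi$ is constant. Differentiating $f$ twice along this curve, we get $d^2f(h^\flat)[g,g]=0$.

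Let $g_n$ be equal to $\cos(n\theta)$ for the $j$-th cavity and to zero for the others. By (\ref{Tame}), $d\Xi(h^\flat)[g_n]$ decays faster than any power of $n$. Correcting $g_n$ in a fixed finite dimensional space so that it lies in the kernel, we conclude that $d^2f(h^\flat)[g_n,g_n]\to0$.

On the other hand, $ds=(h^2+h_\theta^2)^{1/2}d\theta$ and $\kappa=(h^2+2h_\theta^2-hh_{\theta\theta})(h^2+h_\theta^2)^{-3/2}$. The integrand of $I_j$ has a negative second derivative in $h_{\theta\theta}$, and that of $L_j$ has a positive second derivative in $h_\theta$. Hence, with $c,c'>0$,
\[
d^2I_j[g_n,g_n]=-c\,n^4+o(n^4),\qquad d^2L_j[g_n,g_n]=c'n^2+o(n^2).
\]
The profile $h^\flat+\epsilon g_n$ is produced by $\epsilon X$ with $X=e^{-n(h^\flat(\theta)-r)}X_{g_n}$, and $\|X\|^2_{\mH^1}=O(n)$. So $d^2\Phi[g_n,g_n]=O(n)$ by (\ref{Tame}). Comparing the orders, we find $\beta_j=0$ and then $\alpha_j=0$, for every $j$. This is a contradiction.
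\end{proof}

\subsection{Adding one frequency}

\begin{proposition}\label{PropStep}
Let $\Phi$ be a constraint which is regular at $h$, let $\mathscr{O}$ be a neighbourhood of $h$ in $\mathscr{H}$, and let $c>0$. For every sufficiently large $k$ with $\mathrm{dist}(k,\pi\Z)\ge c$ and every target at $k$, there are $h^\sharp\in\mathscr{O}$ and a constraint $\Phi^\sharp$ such that $(\Phi,\Phi^\sharp)$ is regular at $h^\sharp$, and such that every zero of $\Phi^\sharp$ in $\mathscr{H}$ gives a waveguide which realizes the target at $k$.
\end{proposition}

\begin{proof}
$\star$ \emph{Choice of the scales.} Take $h^\flat$ in the interior of $\mathscr{O}$ as in Lemma \ref{LemFlex}, and $\ell\ge2$ such that $\mathscr{O}$ contains a $\mC^\ell$ neighbourhood of $h^\flat$ in $\mathscr{H}$. By the inverse function theorem, there is a smooth family $h(Y,\varpi)\in\mathscr{O}$, defined on a closed ball of $\R^d\times\R^8$, with $h(0,0)=h^\flat$, on which
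\[
\Phi=Y,\qquad(L,I)=(L,I)(h^\flat)+\varpi.
\]
Let $B$ be given by Proposition \ref{PropLinear} for this compact family. Set
\[
\delta=k^{-(B+C_0+1)},\qquad K=\delta^{-4},\qquad m=k^{-T},\qquad\sigma=m\delta^2,\qquad\eta=(mK)^{1/2},
\]
where the integer $T$ is fixed so large that $m\le\delta^{30}K^{-2\ell}$. Then $m\delta\le mK^2\le\eta\le\delta^{13}$.\\
\newline
$\star$ \emph{Tuning of the cavities.} Apply Lemma \ref{LemWG} to the four cavities. We require each of the eight numbers $\Theta_i(h_j(Y,\varpi),k)$ to be equal to a multiple of $2\pi$ nearest to its value at $(0,0)$. By (\ref{Theta}), and because $c_1\ne c_2$, this system can be written $\varpi=k^{-1/3}f(Y,\varpi,k)$, where $f$ is bounded together with its derivatives in $(Y,\varpi)$. For $k$ large and $Y$ in a fixed small ball, the contraction principle gives a smooth solution $\varpi(Y)$, which is $O(k^{-1/3})$ together with its derivatives.

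We take $h^*=h(0,\varpi(0))$ as reference geometry and denote by $U\in V_0$ the function given by Lemma \ref{LemWG} in each cavity. By (\ref{WG1}), $\|\fa(U,\cdot)\|_{V^*}\le Ck^2m$, so Proposition \ref{PropLinear} applies. Set $X_Y=X_{h(Y,\varpi(Y))-h^*}$, and let $U_Y$ be the function of Lemma \ref{LemWG} for $h(Y,\varpi(Y))$, pulled back by $\Id+X_Y$. The derivatives of $Y\mapsto(U_Y,X_Y)$ of order at most three are $\lesssim1$. From (\ref{WG1}) and Green's formula, we get
\begin{equation}\label{Family}
\Phi_{h^*}(X_Y)=Y,\qquad\Big\|\fa_{X_Y}(U_Y,\cdot)-k^2m\int_\Gamma U\,\cdot\,ds\Big\|_{V^*}\lesssim m|Y|+m^2.
\end{equation}
$\star$ \emph{Exact solution.} For each cavity choose $K_j\in(2\pi/L_j)\N$ in $[K;K+1]$, and use it in Section \ref{SecCorr}. The unknown is
\[
z=(v,g,\mu,\vartheta,y)\in V_0\times\mathcal{E}^4\times\mathcal{E}^4\times\R^4\times\R^d,\qquad\|z\|\le1,
\]
where $g$, $\mu$ are restricted to cosine polynomials of degree at most $k^B$. With $Y=mK^2y$, set
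\[
\xi_1=(U_Y-U,X_Y),\qquad\xi_2=m\delta\,(v,X_g),\qquad\xi_3=(w^{\delta\mu/2},X^{\delta\mu/2}),
\]
and $(\mathsf{v}(z),\mathsf{X}(z))=(U,0)+\xi_1+\xi_2+\xi_3$. In $V_0\times\mathscr{X}_{h^*}$, we have $\|\xi_1\|+\|\xi_2\|\lesssim mK^2$ and $\|\xi_3\|\lesssim\eta$. Define
\[
\mathfrak{F}(z)=\Big(\frac{G(\mathsf{v}(z),\mathsf{X}(z))}{m\delta}-i\sum_j\vartheta_j\int_{C_j}U\,\cdot\ ,\ \ \frac{\Phi_{h^*}(\mathsf{X}(z))}{mK^2}\Big),\qquad\mathfrak{L}z=(\mathcal{L}(v,g,\mu,\vartheta),y),
\]
where $\mathcal{L}$ is the direct sum of the four operators of Section \ref{SecLinear}. We claim that $\mathfrak{E}=\mathfrak{F}-\mathfrak{L}$ satisfies
\begin{equation}\label{Error}
\|\mathfrak{E}(z)\|+\|d^3\mathfrak{E}(z)\|\lesssim\delta\qquad\mbox{ for }\|z\|\le1.
\end{equation}
In (\ref{Split}), the contribution of $G_0$ is $\lesssim\sigma/(m\delta)=\delta$, and that of $G_1$ is exponentially small, together with its derivatives. The map $H(v,X)=\fa_X(U+v,\cdot)$ has derivatives $\lesssim1$ up to order three. So Taylor's formula gives
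\[
H(\xi_1+\xi_2+\xi_3)=H(\xi_3)+(H(\xi_1)-H(0))+dH(0)\xi_2
\]
up to an error $\lesssim mK^2\eta\le m\delta^5$. By (\ref{Family}), $\|H(\xi_1)-H(0)\|\lesssim m^2K^2\le m\delta^2$. By Proposition \ref{PropCorr} and (\ref{Family}) with $Y=0$, we have $H(\xi_3)=-k^2m\delta\int_\Gamma\mu\,U\cdot ds$ up to an error $\lesssim m\delta^2$. Finally $dH(0)\xi_2=m\delta(\fa(v,\cdot)+q'[X_g](U,\cdot))$. This bounds the first component of $\mathfrak{E}$. For the second one, Taylor's formula, (\ref{Tame}) and (\ref{SizeCorr}) yield
\[
\Phi_{h^*}(\mathsf{X}(z))=Y+d\Phi_{h^*}(0)[m\delta X_g+X^{\delta\mu/2}]+O(\eta^2)=mK^2y+O(mK).
\]
The first derivative of $z\mapsto(\mathsf{v},\mathsf{X})$ is $\lesssim\eta$. Since $\xi_2$, $\xi_3$ are affine in $z$, the second and third derivatives are $\lesssim(mK^2)^2$. Thus $\|d^3\mathfrak{E}\|\lesssim(\eta^3+m^2K^4)/(m\delta)\le2\delta^8$, and (\ref{Error}) is proved.

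For $\|z\|\le1/2$ and $\|z'\|\le1$, the difference between $\mathfrak{E}(z+z'/2)-\mathfrak{E}(z-z'/2)$ and $d\mathfrak{E}(z)z'$ is at most $\sup\|d^3\mathfrak{E}\|$. Therefore
\[
\|\mathfrak{E}(z)\|+\|d\mathfrak{E}(z)\|\le Ck^{C_0}\delta=Ck^{-B-1}\qquad\mbox{ for }\|z\|\le1/2.
\]
The operator $\mathfrak{L}$ has a right inverse $R$ of norm at most $k^B$. For $k$ large, $F\mapsto-\mathfrak{E}(RF)$ is a contraction of the ball of radius $k^{-B}/2$. Its fixed point gives $z=RF$ with $\mathfrak{F}(z)=0$. Moreover $d\mathfrak{F}(z)R$ is invertible, so $d\mathfrak{F}(z)$ is onto.

Set $u=u(\mathsf{v}(z))$. Then $\|u-U\|_V\lesssim\eta$, so $\re\int_{C_j}U\overline u\ne0$ by (\ref{WG2}). Identity (\ref{Flux}) now forces $\vartheta_j=0$, whence $G(\mathsf{v}(z),\mathsf{X}(z))=0$. By the bound on the Gram matrix, $\re u$ and $\im u$ are linearly independent. The field $\mathsf{X}(z)$ is smooth, and it tends to zero in $\mC^\ell$ by (\ref{SizeCorr}) and the choice of $T$. So it defines a profile $h^\sharp\in\mathscr{O}$ which satisfies $\Phi(h^\sharp)=0$ and which realizes the target.

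For $F\in V^*$, set $\lambda(F)=(\im F(\overline u\,1_{C_j}))_j\in\R^4$. Differentiating (\ref{Flux}) at our zero of $G$, we see that the range of $dG$ lies in $\ker\lambda$. When we solve $d\mathfrak{F}(z)z'=(F,y)$ with $F\in\ker\lambda$, the $\vartheta$ component of $z'$ is therefore zero. We conclude that
\begin{equation}\label{Onto}
(dG,d\Phi)\mbox{ maps the variations }(v,X),\mbox{ with }X\mbox{ smooth, onto }\ker\lambda\times\R^d.
\end{equation}
$\star$ \emph{The new constraint.} From now on $k$ is fixed, and the constants may depend on it. We take $h^\sharp$ as reference geometry. The solution becomes a zero $(v^\sharp,0)$ of $G$, at which (\ref{Onto}) still holds.

The operator $\mathcal{A}=d_vG(v^\sharp,0)$ is Fredholm by (\ref{Split}), because $\fa$ is coercive up to a compact term and $V_0$ has finite codimension. An element of $\ker\mathcal{A}$ which vanishes in the core $\omega$ solves the Helmholtz equation in the cavities, so it is zero by unique continuation. The same is true for $\ker\mathcal{A}^*$. Hence the range of $\mathcal{A}$ has a finite dimensional complement $\mathcal{Y}$ consisting of forms $\phi\mapsto\int_\omega f\phi$. By the implicit function theorem, for $X$ small the system
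\begin{equation}\label{LS}
G(v,X)=\Psi\in\mathcal{Y},\qquad\re\int_\omega(v-v^\sharp)\overline{w}=0\ \mbox{ for all }w\in\ker\mathcal{A}
\end{equation}
has a unique solution $(v(X),\Psi(X))$ near $(v^\sharp,0)$, which is smooth in $X$. Since $X=0$ in $\omega$, uniqueness shows that $\Psi$ depends only on the deformed domain.

The map $\lambda$ is onto and vanishes on the range of $\mathcal{A}$. So $\mathcal{Y}=(\mathcal{Y}\cap\ker\lambda)\oplus\mathcal{Y}'$, with $\lambda$ bijective on $\mathcal{Y}'$. Let $\Phi^\sharp$ be the component of $\Psi$ in $\mathcal{Y}\cap\ker\lambda$, restricted to a small neighbourhood of $h^\sharp$. By (\ref{Flux}), $\Psi(X)$ is annihilated by a linear map close to $\lambda$. Thus $\Phi^\sharp=0$ implies $\Psi=0$. In that case the target is realized; for the target $(0,0)$, note that the real and imaginary parts of the solution remain independent. The differential $d\Psi[X]$ at $0$ is the projection of $d_XG[X]$ on $\mathcal{Y}$ along the range of $\mathcal{A}$. So (\ref{Onto}) shows that the differential of $(\Phi,\Phi^\sharp)$ at $h^\sharp$ is onto.

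It remains to check (\ref{Tame}) at a profile $h\in\mathscr{H}$ close to $h^\sharp$, which we take as reference. Let $u$ be the field given by (\ref{LS}), let $\dot v$ be the derivative of $v$ in the direction $X$, and let $\Psi_1$ be a coordinate of $\Psi$. The linearization of (\ref{LS}) is invertible, so there is $\zeta\in V$ such that
\[
d\Psi_1[X]=\re q'[X](u,\zeta),\qquad d^2\Psi_1[X,X]=\re\big(q''[X,X](u,\zeta)+2q'[X](\dot v,\zeta)+d_v^2G[\dot v,\dot v](\zeta)\big).
\]
If $w\in V$ vanishes in $\omega$, a source $q(w,\cdot)$ in the linearized system is absorbed by $w$ without changing $\Psi$. Hence $q(w,\zeta)=0$. We also have $q(u,w)=0$. So $u$ and $\zeta$ solve the Neumann problem outside $\omega$, and their even extensions are smooth for $r\ge1.7$. By (\ref{Hadamard}), $d\Psi_1[X]$ is the integral of $X\cdot\nu$ against a smooth function on $\partial D$. This is the first bound of (\ref{Tame}). Since $u$ and $\zeta$ are $\mC^1$ on the support of $X$, we get $\|\dot v\|_V\le C\|X\|_{\mH^1}$ and then the second bound. All these estimates are uniform on compact sets of profiles.
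\end{proof}

\subsection{Proof of Theorem \ref{MainThm}}

Let $h^0\in\mathscr{H}$ and $\ell\ge2$. Let $\epsilon>0$ be so small that every smooth even profile within $\mC^\ell$ distance $\epsilon$ of $h^0$ belongs to $\mathscr{H}$. We start from the empty constraint $\Phi^0$ ($d=0$).

Applying Proposition \ref{PropStep} repeatedly, we obtain wavenumbers $k_n\in\mathscr{K}_n$ with $k_{n+1}>k_n+1$, profiles $h^n$, and constraints $\Phi^n=(\Phi^{n-1},\Phi^\sharp_n)$ regular at $h^n$, whose zeros realize $\mathfrak{t}_1(k_1),\dots,\mathfrak{t}_n(k_n)$. At the step $n$ we require
\[
\|h^{n}-h^{n-1}\|_{\mC^{\ell+n}}\le2^{-n}\epsilon.
\]
We also choose a closed $\mC^1$ ball centred at $h^n$ and contained in the domain of $\Phi^n$, and we require all later profiles to lie in its interior. The sequence $(h^n)$ converges in $\mC^\infty$ to some $h\in\mathscr{H}$ with $\|h-h^0\|_{\mC^\ell}\le\epsilon$. Since $\Phi^n(h^{n'})=0$ for all $n'\ge n$, we get $\Phi^n(h)=0$ by continuity. Thus $\Om_h$ realizes all the targets. As $h^0$, $\ell$ and $\epsilon$ are arbitrary, such profiles are dense.\qed

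\section{Conclusion}

We have shown that the Fano resonance can produce exact non reflection, invisibility and perfect reflection at infinitely many frequencies of one waveguide, with no symmetry and with an unbounded number of propagating modes. The result is an existence theorem. The sequence of frequencies is very sparse and we give no bound on its growth. It would be interesting to know how dense the invisibility frequencies of a fixed waveguide can be. At each frequency we prescribe the response to one incident wave, and hence to its time reverse. Treating more waves would require more resonances at the same frequency, and presumably effective boundary conditions of higher order. Finally, the corners are used both to reflect the whispering gallery waves and in Lemma \ref{LemObs}. We do not know whether Theorem \ref{MainThm} holds in waveguides whose boundary is smooth everywhere.

\begin{thebibliography}{99}
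\small

\bibitem{APV} Y. Achdou, O. Pironneau, F. Valentin. Effective boundary conditions for laminar flows over periodic rough boundaries. \emph{J. Comput. Phys.} 147, 1998.

\bibitem{BB} V.M. Babi\v{c}, V.S. Buldyrev. \emph{Short-Wavelength Diffraction Theory}. Springer, 1991.

\bibitem{BCN} A.-S. Bonnet-Ben Dhia, L. Chesnel, S.A. Nazarov. Perfect transmission invisibility for waveguides with sound hard walls. \emph{J. Math. Pures Appl.} 111, 2018.

\bibitem{BLMN} A.-S. Bonnet-Ben Dhia, E. Lun\'eville, Y. Mbeutcha, S.A. Nazarov. A method to build non-scattering perturbations of two-dimensional acoustic waveguides. \emph{Math. Methods Appl. Sci.} 40, 2017.

\bibitem{BN} A.-S. Bonnet-Ben Dhia, S.A. Nazarov. Obstacles in acoustic waveguides becoming ``invisible'' at given frequencies. \emph{Acoust. Phys.} 59, 2013.

\bibitem{Bu} L.A. Bunimovich. Mushrooms and other billiards with divided phase space. \emph{Chaos} 11, 2001.

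\bibitem{CCW} A. Carbery, M. Christ, J. Wright. Multidimensional van der Corput and sublevel set estimates. \emph{J. Amer. Math. Soc.} 12, 1999.

\bibitem{Ch} L. Chesnel. A few techniques to achieve invisibility in waveguides. arXiv:2511.09172.

\bibitem{CHN} L. Chesnel, J. Heleine, S.A. Nazarov. Acoustic passive cloaking using thin outer resonators. arXiv:2105.00922.

\bibitem{CN18} L. Chesnel, S.A. Nazarov. Non reflection and perfect reflection via Fano resonance in waveguides. \emph{Commun. Math. Sci.} 16, 2018.

\bibitem{CN20} L. Chesnel, S.A. Nazarov. Exact zero transmission during the Fano resonance phenomenon in non-symmetric waveguides. \emph{Z. Angew. Math. Phys.} 71, 2020.

\bibitem{CNP} L. Chesnel, S.A. Nazarov, V. Pagneux. Invisibility and perfect reflectivity in waveguides with finite length branches. \emph{SIAM J. Appl. Math.} 78, 2018.

\bibitem{CD} T.J. Christiansen, K. Datchev. Resolvent estimates on asymptotically cylindrical manifolds and on the half line. arXiv:1705.08969.

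\bibitem{CZ} T.J. Christiansen, M. Zworski. Spectral asymptotics for manifolds with cylindrical ends. \emph{Ann. Inst. Fourier} 45, 1995.

\bibitem{ELV} D.V. Evans, M. Levitin, D. Vassiliev. Existence theorems for trapped modes. \emph{J. Fluid Mech.} 261, 1994.

\bibitem{Go} S. Gomes. Percival's conjecture for the Bunimovich mushroom billiard. arXiv:1504.07332.

\bibitem{La} V.F. Lazutkin. \emph{KAM Theory and Semiclassical Approximations to Eigenfunctions}. Springer, 1993.

\bibitem{Li} J.-L. Lions. Exact controllability, stabilization and perturbations for distributed systems. \emph{SIAM Rev.} 30, 1988.

\bibitem{Nash} J. Nash. $C^1$ isometric imbeddings. \emph{Ann. of Math.} 60, 1954.

\bibitem{Na} S.A. Nazarov. Enforced stability of a simple eigenvalue in the continuous spectrum of a waveguide. \emph{Funct. Anal. Appl.} 47, 2013.

\bibitem{Pa} L. Parnovski. Spectral asymptotics of the Laplace operator on manifolds with cylindrical ends. \emph{Internat. J. Math.} 6, 1995.

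\bibitem{Ra} T. Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem{ShTu} S.P. Shipman, H. Tu. Total resonant transmission and reflection by periodic structures. \emph{SIAM J. Appl. Math.} 72, 2012.

\bibitem{VX} M.S. Vogelius, J. Xiao. Finiteness results concerning nonscattering wave numbers for incident plane and Herglotz waves. \emph{SIAM J. Math. Anal.} 53, 2021.

\bibitem{Xiao} J. Xiao. Finiteness of nonscattering wavenumbers for Herglotz incident waves. arXiv:2602.19302.

\end{thebibliography}

\end{document}
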